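\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\POm}{\mathrm P\Omega}
\newcommand{\GamL}{\Gamma\mathrm L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[On vertex-transitive strongly regular graphs]{On vertex-transitive strongly regular graphs with $\mu=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on a strongly regular graph $\Gamma$ with parameters $(v,k,\lambda,1)$: (1) if $\lambda$ is positive and even, then $\Aut(\Gamma)$ has odd order, (2) if $\Gamma$ is vertex-transitive, then it is the pentagon, the Petersen graph or the Hoffman--Singleton graph. The second result extends Higman's theorem on the Moore graph of valency $57$ to all $\lambda$, and replaces the rank $3$ hypothesis in a theorem of Kantor (1977) by transitivity.
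\end{abstract}

\maketitle

\section{Introduction}

A strongly regular graph with parameters $(v,k,\lambda,\mu)$ is a noncomplete $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ common neighbors if they are adjacent, and $\mu$ otherwise. By a theorem of Stemple and Kantor (Lemma \ref{lem_SK} below), those with $\mu=1$ are exactly the regular graphs of diameter two in which shortest paths are unique. We refer to \cite{BCN} for background.

If $\mu=1$ and $\lambda=0$, the graph is a Moore graph. Hoffman and Singleton \cite{HS} showed that it is then the pentagon, the Petersen graph, the graph of valency $7$ now named after them, or a graph of valency $57$. The case $\lambda>0$ goes back to Bose and Dowling \cite{BD} in 1971. No example is known, and restrictions on the parameters are given in \cite{Bagchi,DF}. Infinitely many parameter sets pass the standard tests, such as $(400,21,2,1)$ and $(16n^4-12n^2+1,4n^2,3,1)$ with $n\ge4$, $n\equiv0,\pm1\pmod 5$.

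The three known graphs are vertex-transitive, and it is natural to ask whether any other one can be. For $\lambda=0$ the answer is no by a theorem of Higman \cite[Theorem~3.13]{Cam}, and Ishida \cite{Ishida} has recently shown that a Moore graph of valency $57$ has no involution. Much less has been known for $\lambda>0$. Kantor \cite{Kantor} excluded automorphism groups of rank $3$ in 1977, and Belousov and Makhnev \cite{BM,Bel} studied automorphisms and their fixed subgraphs. In work on Federici's conjecture on geodetic Cayley graphs, Elder, Piggott, Stober, Thumm and Wei\ss{} \cite{Elder} excluded regular groups whose order is even or less than $2025$. We answer the question for all transitive groups.

\begin{thm}\label{thm_odd}
If $\Gamma$ is a strongly regular graph with $\mu=1$ and $\lambda$ is positive and even, then $\Aut(\Gamma)$ has odd order.
\end{thm}

\begin{thm}\label{thm_main}
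A vertex-transitive strongly regular graph with $\mu=1$ is the pentagon, the Petersen graph or the Hoffman--Singleton graph.
\end{thm}

Our starting point is the method of Feng \cite{Feng} for generalized quadrangles of even order. Geometric counting functions are expressed through characters, and the integrality of those characters is played against the structure of the group. For a point regular group, this drives the action on a minimal normal subgroup into $\GamL_1(q)$, where arithmetic gives a contradiction. The underlying congruence is due to Benson \cite{Benson} and Higman. We also use a refinement at a prime, whose forerunners are in \cite{Feng,NS,Ott} and whose exact form is due to Ishida \cite{Ishida}. Unlike the groups in \cite{Feng}, a transitive group may be nonsolvable. Here we count fixed points of involutions, as Gill \cite{Gill} did for projective planes, and we use the classification of finite simple groups.

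The paper is organized as follows. In Section 2 we introduce two characters $\chi_\theta,\chi_\tau$, determine the fixed subgraphs of involutions and prove Theorem \ref{thm_odd}. Two kinds of involutions remain, and we study them in Section 3.1. We reduce Theorem \ref{thm_main} to almost simple groups in Section 3.2, and exclude these in Section 3.3.

We identify an induced subgraph with its vertex set. We write $x\sim y$ for adjacency, $x^\perp$ for the set consisting of $x$ and its neighbors, and $\Fix(X)$ for the subgraph of vertices fixed by $X$. For a group $X$ we set $X^\#:=X\setminus\{1\}$, and $D_n$ is the dihedral group of order $n$.

\section{Involutions of strongly regular graphs with $\mu=1$}

From now on $\Gamma$ is a strongly regular graph with $\mu=1$ and $s:=\lambda+1\ge2$. Each $4$-cycle induces a clique. Hence each edge is in a unique maximal clique, which has $s+1$ vertices and is called a \emph{line}. We constantly use the facts that every $4$-cycle lies in a line, and that a vertex off a line has at most one neighbor on it. Each vertex is on $t+1$ lines, where $k=s(t+1)$, and $v=1+k+kst$.

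The adjacency matrix satisfies $A^2=(s-2)A+(k-1)I+J$. Since $\Gamma$ is not a conference graph, the nonprincipal eigenvalues are integers. We write them as $\theta=a+s-1$ and $\tau=-a-1$ with $a\ge1$, so that $st=a(a+s)$. Set
\begin{equation}\label{eqn_df}
\begin{gathered}
d:=k-\theta=(a-1)^2+a(s+1),\qquad f:=k-\tau=a^2+(a+1)(s+1),\\
\delta:=f-d=2a+s.
\end{gathered}
\end{equation}
Then $v=df$ and $s$ divides $a^2$. If $s$ is even, then $v$ is odd. If $s$ is odd, then $t,v$ are even and $k,\delta$ are odd.

\begin{lemma}\label{lem_par}
The following hold.
\begin{enumerate}
\item[(1)] We have $t>s$, and $s+1$ divides $t^2(t+1)$.
\item[(2)] If $s$ is even, then $t$ is not a power of $2$.
\item[(3)] If $W$ is a nonempty set of vertices, each of which is on at least $t$ lines contained in $W$, then $|W|>v/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are $v-(s+1)(1+st)=s^2t^2$ vertices with no neighbor on a given line. Such a vertex $x$ has a common neighbor with each vertex of the line, and these $s+1$ neighbors of $x$ are pairwise nonadjacent. Hence $t\ge s$, cf. \cite{Bagchi}; this also holds for Moore graphs. Equality would give $s^2=a(a+s)$, which has no solution in positive integers. Finally, there are $v(t+1)/(s+1)$ lines, and $v\equiv t^2\pmod{s+1}$.

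(2) Write $a/s=i/j$ in lowest terms. Then $j^2t=si(i+j)$, so $i(i+j)$ divides $t$. If $t$ is a power of $2$, then $i=1$, and $t>s$ forces $j=1$. Thus $t=2s$, and $s+1$ divides $4$ by (1), a contradiction.

(3) We have $|W|\ge1+st+s^2t(t-1)$, which exceeds $v/2$ as $t\ge3$.
\end{proof}

The next result applies to every nonempty subgraph of the form $\Fix(X)$.

\begin{lemma}[{Stemple, Kantor; \cite[Theorem~1.17.1]{BCN}}]\label{lem_SK}
Let $F$ be a nonempty finite graph in which any two nonadjacent vertices have exactly one common neighbor. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some vertex of $F$ is adjacent to all the others.
\item[(b)] $F$ is strongly regular.
\item[(c)] $F$ has exactly two valencies $k_1>k_2$, and $|F|=k_1k_2+1$. The vertices of valency $k_2$ form a coclique, the maximal cliques that contain one of them have size $2$, and the other maximal cliques have size $k_1-k_2+2$.
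\end{enumerate}
\end{lemma}

In case (b) we denote the parameters of $F$ by $s',t',k'$, and so on.

\subsection{The characters $\chi_\theta,\chi_\tau$}

For $g\in\Aut(\Gamma)$, let $\alpha_0(g):=|\Fix(g)|$ and let $\alpha_1(g)$ be the number of vertices $x$ with $x\sim x^g$. Let $\chi_\theta,\chi_\tau$ be the characters afforded by the two nonprincipal eigenspaces of $A$. They are integer valued, and $\alpha_0=1+\chi_\theta+\chi_\tau$, $\alpha_1=k+\theta\chi_\theta+\tau\chi_\tau$. Therefore
\begin{equation}\label{eqn_char}
\delta\chi_\theta=\alpha_1+(a+1)\alpha_0-f,\qquad \delta\chi_\tau=\theta\alpha_0-\alpha_1+d.
\end{equation}
At the identity we obtain
\begin{equation}\label{eqn_mult}
\delta\chi_\theta(1)=akf.
\end{equation}
If $s=2$, then $a+1$ divides $\delta$ and is coprime to $akf$. Hence $s\ge3$, and so $a\ge2$ and $a+s\ge6$. We have $2d-f=(a-1)(a+s-2)-1$ and $6d-\delta^2>a(a+s-6)$, so
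\begin{equation}\label{eqn_ineq}
f<2d,\qquad \delta^2<6d.
\end{equation}

\begin{proposition}\label{prop_char}
Let $g$ be an automorphism of $\Gamma$.
\begin{enumerate}
\item[(1)] If $g$ fixes no vertex, then $\alpha_1(g)\equiv d\pmod\delta$ and $\alpha_1(g)>0$.
\item[(2)] Suppose that $g$ has prime order $p$, where $p\mid v$ and $p\nmid\delta$. Write $\{\theta,\tau\}=\{\rho,\sigma\}$ with $p\mid k-\rho$. Then the projection $E$ onto the $\sigma$-eigenspace is $p$-integral, and $\chi_\sigma(g)$ is the rank modulo $p$ of the principal submatrix of $E$ on $\Fix(g)$. In particular, $\alpha_1(g)=k-\rho$ if $g$ fixes no vertex.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The congruence follows from \eqref{eqn_char}. A prime divisor of $s$ divides $a$ and $\delta$ but not $d$, so $\alpha_1(g)\ne0$.

(2) This is the trace--rank identity of \cite{Ishida}, and we recall the argument. The matrix $E=(\sigma-\rho)^{-1}\left(A-\rho I-(k-\sigma)^{-1}J\right)$ is $p$-integral. Let $M$ be the permutation module of $\la g\ra$ on the vertices over the $p$-adic integers. By the Krull--Schmidt theorem, its summand $EM$ is a direct sum of trivial and free lattices. Thus $\chi_\sigma(g)$ is the number of trivial summands, which is the dimension of $C_{EM}(g)/(1+g+\cdots+g^{p-1})EM$. The corresponding quotient for $M$ is $\F_p^{\Fix(g)}$, and $E$ acts on it through the principal submatrix. The last claim follows from \eqref{eqn_char}.
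\end{proof}

\subsection{Proof of Theorem \ref{thm_odd}}

We first determine the fixed subgraph of an involution. Counts of this kind go back to Higman, cf. \cite{Cam,Kantor}.

\begin{proposition}\label{prop_inv}
Let $g$ be an involution of $\Gamma$ and set $F:=\Fix(g)$. Each $g$-invariant line has $1$ or $s+1$ vertices in $F$, and each vertex outside $F$ has exactly one neighbor in $F$. Moreover, one of the following holds.
\begin{enumerate}
\item[(1)] $F=x^\perp$ for some vertex $x$.
\item[(2)] $F$ is strongly regular with $s'=s$, $a=st'$, $t=st'(t'+1)$ and $|F|=f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a line \emph{twisted} if it is $g$-invariant but not contained in $F$. Take $y\notin F$. If $y\not\sim y^g$, then their common neighbor is the only neighbor of $y$ in $F$. Otherwise $y$ is on a unique twisted line $\ell$, and its neighbors in $F$ are the vertices of $\ell\cap F$. In this case let $z$ be one of the $st$ neighbors of $y$ off $\ell$. Then $z\notin F$ and $z\not\sim z^g$, so $z$ has a unique neighbor in $F$, and that neighbor has no neighbor on $\ell$. Since $\mu=1$, this gives a bijection, and we obtain:
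\begin{equation}\label{eqn_tw}
\text{exactly $st$ vertices of $F$ have no neighbor on a given twisted line.}
\end{equation}
In particular $F$ is nonempty, and Lemma \ref{lem_SK} applies.

Suppose that case (c) holds. An edge whose ends have different valencies spans a twisted line, so $st=(k_1-1)(k_2-1)$ by \eqref{eqn_tw}. The graph $F$ is not bipartite, so it has a maximal clique of size $c:=k_1-k_2+2$. If its line is twisted, then \eqref{eqn_tw} gives $ck_2=k_1+k_2$, i.e., $(c-2)(k_2-1)=0$, which is false. Hence $c=s+1$ and $a(a+s)=b(b+s-1)$ with $b=k_2-1$. This forces $a<b<a+1$, a contradiction.

Suppose that case (b) holds with $s'<s$, and set $u:=s't'$. Each line of $F$ spans a twisted line, so $st=u^2$. By \eqref{eqn_tw} there is no other twisted line. Counting the edges that leave $F$, we get $|F|(k-k')=v-|F|+s'\alpha_1(g)$, where $\alpha_1(g)=|F|(t'+1)(s-s')/(s'+1)$. In terms of $u$ this reads
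\[
u^4+(s+1)(u^2+1)=\left(u^2+(s'+1)(u+1)\right)\left(u^2-\frac{(s+1)(u-1)}{s'+1}\right),
\]
which simplifies to $(s'+1)^2(u+1)=(s+1)n$ with $n:=u+2s'+1$. Since $n\equiv1\pmod{s'}$, it follows that $n$ divides $2(s'+1)^2$. Also $n\ge(s'+1)^2$, as $t'\ge s'$. If $n=(s'+1)^2$, then $s=u=t$, contrary to Lemma \ref{lem_par}. If $n=2(s'+1)^2$, then $s'=1$, $u=5$ and $s=2$, which is also impossible.

In case (a), no line through the distinguished vertex is twisted by \eqref{eqn_tw}. Hence in all remaining cases a line with two fixed vertices lies in $F$, and $|F|\equiv1\pmod s$. So $|F|\ne st$, and each twisted line has exactly one fixed vertex. This proves the first two claims. In case (a) they imply (1). In case (b) the characteristic vector of $F$ satisfies $A\mathbf 1_F=(k'-1)\mathbf 1_F+\mathbf 1$. Thus $k'-1=\theta$ and $d|F|=v$, which gives (2).
\end{proof}

In case (1) we call $g$ a \emph{central involution} with \emph{center} $x$. In case (2) we call $g$ a \emph{Baer involution}.

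\begin{proof}[Proof of Theorem \ref{thm_odd}]
Suppose that $s$ is odd and $g$ is an involution with fixed subgraph $F$. Lines have even size, so $\alpha_1(g)=0$ by Proposition \ref{prop_inv}. Let $\sigma$ be the even one of $\theta,\tau$. By Proposition \ref{prop_char} (2), $\chi_\sigma(g)$ is the $2$-rank of $A+I+J$ restricted to $F$.

If $F=x^\perp$, this is the $2$-rank of the matrix $I+J$ of odd order $t+1$, which is $t$. On the other hand, \eqref{eqn_char} gives $\chi_\tau(g)>\chi_\theta(g)=ak/\delta$. Here $a,s\ge3$, so $as\ge\delta$ and $ak/\delta\ge t+1$, a contradiction.

Hence $g$ is a Baer involution. The restricted matrix is then the reduction of a spectral projection of $F$, so $\chi_\sigma(g)$ is one of the multiplicities $m_1,m_2$ of $\theta',\tau'$. Since $\chi_\theta(g)+\chi_\tau(g)=f-1=m_1+m_2$, we deduce from \eqref{eqn_char} that
\[
|m_2-m_1|=\chi_\tau(g)-\chi_\theta(g)=\frac{f}{2t'+1}-1.
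\]
The adjacency matrix of $F$ has trace $0$, so $\delta'(m_2-m_1)=(s-2)(f-1)+2k'>(s-2)f$. As $t'>a'$, we have $\delta'=2a'+s\le(s-2)(2t'+1)$. Hence $m_2-m_1>f/(2t'+1)$, a contradiction.
\end{proof}

\section{Graphs with a vertex-transitive group of automorphisms}

If $s$ is odd, then $v$ is even, and $\Gamma$ is not vertex-transitive by Theorem \ref{thm_odd}. We therefore assume in this section that $s$ is even. Thus $s\ge4$ and $v$ is odd.

\subsection{Central involutions and Baer involutions}

No transitivity is assumed in this subsection. A vertex is a \emph{center of $\Gamma$} if it is the center of some central involution in $\Aut(\Gamma)$. Commuting central involutions fix each other's centers, so their centers are equal or adjacent.

\begin{lemma}\label{lem_semireg}
Let $F$ be the fixed subgraph of an involution. A nonidentity automorphism that fixes $F$ pointwise fixes no other vertex.
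\end{lemma}
\begin{proof}
A vertex $y\notin F$ is on $t$ lines that miss $F$. Any other vertex $z$ on such a line is the unique common neighbor of $y$ and a vertex of $F$. Hence $y$ is fixed if and only if $z$ is. By Lemma \ref{lem_par} (3), there cannot be both fixed and moved vertices outside $F$.
\end{proof}

\begin{lemma}\label{lem_commute}
Suppose that a line $\ell$ contains two centers. The involutions with center on $\ell$ form with $1$ an elementary abelian group $I_\ell$, and those with a given center $x$ form with $1$ a subgroup $I_x$.
\end{lemma}
\begin{proof}
Let $g,h$ have distinct centers $x,y\in\ell$. Then $[g,h]$ fixes $x^\perp\cup y^\perp$ pointwise, so it is trivial by Lemma \ref{lem_semireg}. The vertices of $x^\perp\cup y^\perp$ fixed by the involution $gh$ are those of $\ell$. By Proposition \ref{prop_inv}, $gh$ is central and its center is a third vertex of $\ell$. Any involution with center $x$ thus commutes with $h$ and $gh$, and so with $g$. The claims follow.
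\end{proof}

We need the following theorem of Hering \cite{Hering}.

\begin{lemma}\label{lem_Hering}
Let $Y$ be a transitive permutation group on a finite set $\Omega$, and let $E$ be a normal subgroup of even order of $Y_\omega$ that is semiregular on $\Omega\setminus\{\omega\}$. If $E$ has more than one involution, then its normal closure is $\PSL_2(2^n)$, $\mathrm{Sz}(2^n)$ or $\PSU_3(2^n)$ in the usual $2$-transitive action. In that case the involutions of $E$ commute and $|\Omega|-1$ is a power of $2$.
\end{lemma}

\begin{proposition}\label{prop_center}
Some vertex of $\Gamma$ is not a center.
\end{proposition}
\begin{proof}
Suppose otherwise. Then each $I_\ell$ is partitioned by $s+1$ subgroups $I_x$. Let $e$ be the least value of $|I_x|$. For distinct lines $\ell,\ell'$ through $x$, say that $\ell$ is \emph{linked} to $\ell'$ if some $u\in I_\ell\setminus I_x$ stabilizes $\ell'$. We proceed in three steps.

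(i) In this situation $u$ normalizes $I_{\ell'}$, and its centralizer there is $I_x$. So $h\mapsto[h,u]$ is a homomorphism $I_{\ell'}\to I_x$ with kernel $I_x$. Hence $|I_{\ell'}|\le|I_x|^2$. Also $u^h\in I_\ell\setminus I_x$ for $h\in I_{\ell'}$, so $I_{\ell'}$ stabilizes $\ell$, and linking is symmetric. If moreover $|I_x|=e$, then the partitions force $|I_y|=e=s$ for all $y\in\ell\cup\ell'$.

(ii) We claim that there is a vertex $x$ with $|I_x|=e$ and a line $\ell$ through $x$ that is linked to no other line through $x$. If not, then by (i) there is a line $\ell$ linked to lines $\ell_1,\ell_2$ at distinct vertices $x_1,x_2$, and $|I_y|=s$ on all three lines. Take $c_i\in\ell_i\setminus\{x_i\}$. The group $I_{c_i}$ is regular on $\ell\setminus\{x_i\}$. As $s\ge4$, there are $u_1\in I_{c_1}$ and $u_2\in I_{c_2}$ that interchange the same two vertices $y,y'$ of $\ell$.

The vertices $c_1,c_2$ are nonadjacent, and their common neighbor $c$ is the only vertex fixed by both $u_1$ and $u_2$. It follows that $c^\perp$ misses $\ell$. Take $h\in I_c^\#$. It commutes with $u_1,u_2$, and $\ell^h\ne\ell$ because $|\ell|$ is odd. A common vertex of $\ell,\ell^h$, or an edge between them, would be unique and so fixed by $u_1,u_2$. Hence neither exists, and $y$, $(y')^h$ have a unique common neighbor $z$, which is off $\ell$. It is fixed by $u_1u_2$, so $z':=z^{u_1}=z^{u_2}$. As $z'\sim y'$, the vertices $z,z'$ are distinct and nonadjacent. Their common neighbor is fixed by $u_1,u_2$, so it is $c$. Then $h$ fixes $z$, and $z$ is adjacent to both $y$ and $y'$. This contradiction proves the claim.

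(iii) Take $x,\ell$ as in (ii). The group $I_\ell/I_x$ is semiregular on the other $t$ lines through $x$, and has order at least $4$ since $|I_\ell|\ge1+5(e-1)>2e$. So the orbit of $\ell$ under $\Aut(\Gamma)_x$ has odd length. If $\ell'$ is any line through $x$, an element of $I_{\ell'}\setminus I_x$ stabilizes a line of this orbit, which must be $\ell'$ by (i) and (ii). Hence $\A\Gamma:=\Aut(\Gamma)_x$ is transitive on the lines through $x$. By Lemma \ref{lem_Hering}, $t$ is a power of $2$, contrary to Lemma \ref{lem_par} (2).
\end{proof}

\begin{lemma}\label{lem_baer}
Suppose that $\Gamma$ has a Baer involution with fixed subgraph $F$. Then $t'\ge15$, $f<1.04d$, and one of the following holds.
\begin{enumerate}
\item[(1)] $s=4$, $k\equiv1\pmod3$, $v>1.4\cdot10^7$, and $d=3781$ or $d\ge9505$.
\item[(2)] $s\ge18$, $v>1.3\cdot10^{10}$, and every involution in $\Aut(F)$ is central.
\end{enumerate}
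\end{lemma}
\begin{proof}
Recall that $a=st'$, $d=1+a(a+s-1)$, $t'>s$, and that $s(s+4t')=\delta'^2$ is a square. If $s=4$, then $t'+1$ is a square and $5$ divides $t'(t'+1)$. So $t'=15$ or $t'\ge24$, and $t'\not\equiv1\pmod3$. Since $k=4(2t'+1)^2$, (1) follows.

Let $s\ne4$. We have $\delta=s(2t'+1)$ and $2a\equiv-s\pmod{2t'+1}$, so \eqref{eqn_mult} shows that
\[
2t'+1\quad\text{divides}\quad s(s-4)(s^2-2s-4).
\]
For $s=6,8,\ldots,16$ the odd part of the latter is $15,11,285,87,1435,165$ respectively. None of its divisors gives $t'>s$ with $s(s+4t')$ a square. Hence $s\ge18$ and $v>a^4\ge342^4$. If $F$ had a Baer involution, then $t'=st''(t''+1)$ with $t''>s$. So $2t'+1$ would be coprime to $s$ and larger than $s^3$, which is impossible. This gives (2). In both cases $a\ge60$, and $f/d-1=\delta/d<2/a<0.04$.
\end{proof}

\subsection{Reduction to almost simple groups}

For the rest of the paper, suppose that $\Gamma$ is vertex-transitive with $\lambda>0$, and that $v$ is minimal with this property. Let $G$ be a minimal transitive subgroup of $\Aut(\Gamma)$. As $v$ is odd, $G$ has no subgroup of index $2$, and each $G_x$ contains a Sylow $2$-subgroup. By Proposition \ref{prop_center}, every involution $g\in G$ is a Baer involution. It fixes $f=v/d$ vertices, so
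\begin{equation}\label{eqn_class}
|g^G|=d\cdot|g^G\cap G_x|.
\end{equation}

\begin{lemma}\label{lem_wc}
Let $1\ne W\le G_x$, and suppose that the conjugates of $W$ contained in $G_x$ are all conjugate in $G_x$. Then $N_G(W)$ is transitive on $\Fix(W)$, and $\Fix(W)$ is a clique or a Moore graph. If $W$ is a $p$-group, the latter requires $p\mid s-1$.
\end{lemma}
\begin{proof}
The transitivity is Witt's lemma. So $\Fix(W)$ is regular, and the second claim follows from Lemma \ref{lem_SK} and the minimality of $v$. In the Moore case $W$ fixes exactly two vertices of some line.
\end{proof}

The hypothesis holds if $W$ is a Sylow subgroup of $G_x$, or is weakly closed in a Sylow subgroup of $G$.

\begin{lemma}\label{lem_four}
A four-group $V\le G$ fixes more than $k'$ vertices. If $s\ne4$, then either its involutions all have the same fixed subgraph, or $N_G(V)$ fixes a vertex.
\end{lemma}
\begin{proof}
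Let $g\in V^\#$ and $F:=\Fix(g)$. Either $V$ is trivial on $F$, or $\Fix(V)$ is the fixed subgraph of an involution of $F$. The bound follows from Proposition \ref{prop_inv}. If $s\ne4$, that involution is central, and $N_G(V)$ fixes its center.
\end{proof}

The next proof follows the pattern of \cite[Section~3.2]{Feng}.

\begin{proposition}\label{prop_abelian}
The group $G$ has no abelian minimal normal subgroup.
\end{proposition}
\begin{proof}
Suppose that $N$ is one, of order $q=p^m$. Then $p$ divides $v$, so it is odd. We divide the proof into five steps.

(i) \emph{$N$ is semiregular.} If $g,h\in N$ and $x^g,x^h$ are distinct neighbors of $x$ with $x^{gh}\ne x$, then $x,x^g,x^{gh},x^h$ is a $4$-cycle. Hence if $x$ has more than two neighbors in $x^N$, they all lie on one line. Now let $x\sim y$ with $N_x\ne N_y$, and take $g\in N_x\setminus N_y$, $h\in N_y\setminus N_x$. The $4$-cycles $x,y,x^{h^{\pm1}},y^g$ show that the line $xy$ contains two neighbors of $x$ in $x^N$. So there is at most one such line through $x$. By Lemma \ref{lem_par} (3), all the $N_x$ coincide, and so they are trivial.

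(ii) \emph{$p$ divides $d$ and $f$.} Let $c$ be the number of neighbors of $x$ in $x^N$. It is even, and $\sum_{g\in N^\#}\alpha_1(g)=cv$. So $c\ge2$ by Proposition \ref{prop_char} (1). If $p\nmid\delta$, then $q$ divides $d$ or $f$, while Proposition \ref{prop_char} (2) gives $q-1\ge cd>f$. Hence $p\mid\delta$, and the claim follows. By \eqref{eqn_df}, $p\nmid s+1$. Since $d\equiv1-a-a^2\pmod\delta$, we have $(2a+1)^2\equiv5\pmod p$, and so $p\ne3,7$. Moreover $s\ne4$, since otherwise $d\equiv-1\pmod{\delta/2}$.

(iii) \emph{$C_G(N)=N$.} For $g\in N^\#$ set $X_g:=\{y:y\sim y^g\}$. This set is nonempty and invariant under $C:=C_G(N)$. As $p\nmid s+1$, $g$ stabilizes no line. If $y\sim z$ are in $X_g$ and $z\ne y^{g^{\pm1}}$, then the line containing the $4$-cycle $y,z,z^g,y^g$ would be $g$-invariant. So the only neighbors of $y$ in $X_g$ are $y^{g^{\pm1}}$, and these are nonadjacent. It follows that the sets $X_g=X_{g^{-1}}$ partition $\Gamma$ into $(q-1)/2$ parts, which are permuted transitively by $G$. Writing $|X_g|=qe$, we have
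\[
v=q(q-1)e/2.
\]
Since $v$ is odd, $e$ and $m$ are odd and $p\equiv3\pmod4$. In particular $p\ge11$.

The graph $\Fix(C_x)$ is a union of $N$-orbits, so it is not a clique and $p$ divides its order. It is not a Moore graph, whose order is a square plus one. Hence $C_x=1$ by Lemma \ref{lem_wc}. Each $h\in C^\#$ now maps some vertex to a neighbor by Proposition \ref{prop_char} (1). Both lie in the same $X_g$, so $h=g^{\pm1}\in N$.

(iv) \emph{$G/N\le\GamL_1(q)$.} The group $\la G/N,-1\ra$ is transitive on $N^\#$, and $pm$ is odd. By the classification of transitive linear groups \cite[Appendix~1]{Liebeck}, the only alternative is that $G/N$ contains $\SL_n(q^{1/n})$ with $n\ge3$. Let $V\le G$ be a four-group whose image is diagonal in this subgroup. If its involutions have the same fixed subgraph, then $N=\la C_N(u):u\in V^\#\ra$ preserves that subgraph, and so $V$ centralizes $N$. This is false, so $N_G(V)$ fixes a vertex by Lemma \ref{lem_four}, and hence fixes a pair $\{g,g^{-1}\}\subseteq N^\#$. But $N_G(V)$ covers the diagonal subgroup of $\SL_n(q^{1/n})$, which fixes no such pair.

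(v) By (iv), $e$ divides $m$. As $p^2\mid v$, we have $m\ge3$. Let $r$ be a primitive prime divisor of $p^m-1$. Then $r\mid v$ and $r\nmid qe$. Since $qe=\alpha_1(g)\equiv d\equiv f\pmod\delta$, we deduce that $r\nmid\delta$. An element $h$ of order $r$ acts on $N$ as a scalar of $\F_q$. So it fixes no $X_g$ and no vertex, and $|h^G|$ divides $qm$. By Proposition \ref{prop_char} (2), $\alpha_1(h)=n_1$, where $\{n_1,n_2\}=\{d,f\}$. By transitivity $v$ divides $|h^G|\alpha_1(h)$, so $n_2$ divides $qm$. Hence there is an odd integer $j$ with
\[
n_2=\frac{qm}{j},\qquad n_1=\frac{(q-1)ej}{2m}.
\]
From $n_1<2n_2$ we get $ej^2<5m^2$ and $j<3m$. Since $p\mid n_1$, we have $p\mid ej$, and so $m\ge5$. As $ej^2$ is odd,
\[
2mj\delta=\left|(ej^2-2m^2)q-ej^2\right|>q-5m^2.
\]
On the other hand, $(2mj\delta)^2<24m^2j^2n_2<72m^4q$ by \eqref{eqn_ineq}. It follows that $\sqrt q<10m^2$, which fails for $q\ge11^m$ and $m\ge5$.
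\end{proof}

\begin{lemma}\label{lem_simple}
The socle $L$ of $G$ is simple, and has at most $s+1$ orbits on vertices. It stabilizes no line and no fixed subgraph of an involution.
\end{lemma}
\begin{proof}
By Proposition \ref{prop_abelian}, $L$ is a direct product of nonabelian simple groups. Suppose that $g,h$ are involutions in different factors. If $gh\in L_x$, then $gh$ lies in a Sylow $2$-subgroup of $L$ contained in $L_x$, and so $g,h\in L_x$. All three involutions fix $f$ vertices, so $\Fix(g)=\Fix(h)$. Thus all involutions in the factors have the same fixed subgraph, which is then $G$-invariant. This is absurd, so $L$ is simple.

A Sylow $2$-subgroup of $L$ fixes a vertex in each $L$-orbit, and its fixed subgraph is a clique by Lemma \ref{lem_wc}. So there are at most $s+1$ orbits, each of length at least $v/(s+1)>f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

It remains to exclude each simple group $L$. The odd part of $|\Aut(L)|$ is a multiple of $v$. We say that $L$ is \emph{too small} if this odd part is below the bound for $v$ in the relevant case of Lemma \ref{lem_baer}. In particular ${}^2F_4(2)'$ is too small. Orders, involution centralizers and maximal subgroups are taken from \cite{BHR,Atlas,GLS}.

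For $L$ of Lie type over $\F_q$ in characteristic $p$, let $U$ be a Sylow $p$-subgroup and $B:=N_L(U)$. We use the following standard facts, cf. \cite[Chapters~2--4]{GLS} and \cite{ABS}.
\begin{enumerate}
\item[(L1)] A proper subgroup containing $U$ is normal in a proper parabolic subgroup. A subgroup $Y$ with $O_p(Y)\ne1$ lies in a proper parabolic subgroup.
\item[(L2)] If $P\ge B$ and $P^*$ are parabolic, then $O_p(P)$ is weakly closed in $U$, and $(P\cap P^*)O_p(P)$ is parabolic. The unipotent radicals of two opposite proper parabolic subgroups generate $L$.
\item[(L3)] Let $p$ be odd and $L\ne\PSL_2(q),{}^2G_2(q)$. Let $R\le Z(U)$ be a long root subgroup of order $q$, $P:=N_L(R)$ and $Q:=O_p(P)$. Then $P$ is parabolic of even index, and is maximal unless $L=\PSL_n(q)$. Exactly $|Q|$ conjugates of $R$ are opposite to $R$. Each of them generates with $R$ a \emph{fundamental subgroup} $\SL_2(q)$, and every other conjugate generates a $p$-group with $R$. If $p\ge5$, then $Q'=R$, $|L:P|<2|Q|$, and each composition factor of the $\F_pP$-module $Q/R$ has order at least $|Q/R|^{1/2}$.
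\end{enumerate}

\begin{lemma}\label{lem_L2}
The group $L$ is not $\PSL_2(q)$ with $q$ odd.
\end{lemma}
\begin{proof}
Otherwise $L_x$ has at most two classes of four-groups, and $|N_L(V):V|\le6$ for each four-group $V\le L$. So $V$ fixes at most $12$ vertices in each $L$-orbit. Since $12(s+1)\le s(t'+1)=k'$, this contradicts Lemma \ref{lem_four}.
\end{proof}

\begin{lemma}\label{lem_parab}
Suppose that $L$ is of Lie type, and that $p=2$ or $s=4$. Then $U$ fixes no vertex. In particular, $p\ne2$.
\end{lemma}
\begin{proof}
Suppose that $U$ fixes $x$. By (L1), $L_x$ is normal in a proper parabolic subgroup $P_0$. So $U$ fixes $|P_0:L_x|$ vertices in each $L$-orbit, and $|\Fix(U)|$ is odd. As $G$ has no subgroup of index $2$, it acts on the nodes of the diagram of $L$ trivially or by triality. Call a proper parabolic subgroup $P\ge B$ \emph{admissible} if its type is $G$-invariant.

We claim that $\Fix(O_p(P))$ is a clique for each admissible $P$. This follows from (L2) and Lemma \ref{lem_wc} unless $s=4$ and $p=3$. In that case $\Fix(U)$ has odd order and valency congruent to $k\equiv1\pmod3$, so it is a line by Lemma \ref{lem_wc}. Hence $\Fix(O_p(P))$ is not a Moore graph, and the claim holds.

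Suppose that $L$ has rank $1$. If $p$ is odd, then $P_0=B$ has even index. If $p=2$, then an involution $g\in U$ lies in no other Sylow $2$-subgroup, so $\Fix(g)=\Fix(U)$ is a clique. Both are impossible.

Hence $L$ is generated by its admissible subgroups. If $|\Fix(U)|>1$, they all stabilize the line containing $\Fix(U)$, contrary to Lemma \ref{lem_simple}. So $\Fix(U)=\{x\}$, $G=L$ and $L_x=P_0$. Take a minimal parabolic subgroup $P_1>B$ that moves $x$, and let $\ell$ be the line containing $x^{P_1}$. Each proper parabolic subgroup containing $P_1$ stabilizes $\ell$. These generate $L$ if the rank is at least $3$, so the rank is $2$.

Now $p\ne3$ because $\Fix(U)$ is not a line, and $q\ne2$ because $L$ would be too small. So a Cartan subgroup of $B$ has trivial centralizer in $U$, and its fixed vertices form the orbit of $x$ under the Weyl group. They induce a regular graph of order $3,4,6,8,12$ or $16$, which must be a clique by Lemma \ref{lem_SK}. By the Bruhat decomposition this clique meets every $L_x$-orbit. Thus $\Gamma$ is complete, a contradiction.
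\end{proof}

We now treat the two cases of Lemma \ref{lem_baer} in turn.

\begin{lemma}\label{lem_Hall}
Suppose that $s=4$. Then $\gcd(d,f)=1$ and $25\nmid v$. If $r\ne5$ is a prime divisor of $v$, then $r\equiv\pm1\pmod5$ and $r\nmid|G_x|$. If moreover $r\mid d$, then no element of order $r$ centralizes an involution.
\end{lemma}
\begin{proof}
The arithmetic claims follow from $d\equiv-1\pmod{\delta/2}$, $4d=(2a+3)^2-5$ and $4f=(2a+5)^2-5$. A nontrivial Sylow $r$-subgroup of $G_x$ would have as fixed subgraph a clique of order divisible by $r\ge11$, by Lemma \ref{lem_wc}. So $r\nmid|G_x|$. An element of order $r$ that centralizes an involution $g$ is then semiregular on $\Fix(g)$, so that $r\mid f$.
\end{proof}

\begin{proposition}\label{prop_s4}
We have $s\ne4$.
\end{proposition}
\begin{proof}
Suppose that $s=4$. If $L$ is sporadic, Lemma \ref{lem_Hall} gives $v<6\cdot10^6$, except that $v<2\cdot10^{12}$ for the Monster. The former contradicts Lemma \ref{lem_baer}, and the Monster has no proper subgroup of index below $10^{19}$.

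Let $L=A_n$. By Lemma \ref{lem_Hall}, each prime $r\ne5$ dividing $d$ exceeds $n-4$. So $3781\le d\le5n(n-2)$. Then $n\ge29$ and $v<26n^4<\binom n{11}$. By \cite[Theorem~5.2A]{DM}, a subgroup of index less than $\binom n{11}$ contains a natural $A_{n-10}$ or $A_{n/2}\times A_{n/2}$. So $L_x$ contains more than $1/20$ of the double transpositions, contrary to \eqref{eqn_class}.

Hence $L$ is of Lie type and $U$ fixes no vertex. Thus $p\mid v$, so $p=5$ or $p\ge11$, and we take $R,P,Q$ as in (L3). There are $|L:P||Q|/(q(q+1))$ fundamental subgroups. Applying \eqref{eqn_class} to the involution of one of them, we see that the $p'$-part of $d$ satisfies
\begin{equation}\label{eqn_dp}
d_{p'}\le|L:P|/(q+1)<2|Q/R|.
\end{equation}
This involution centralizes an element of order $p$. If $p\ge11$, then Lemma \ref{lem_Hall} shows that $p\nmid d$ and that $|U|$ divides $f$. This gives $f\ge|Q|>5d$, which is false. So $p=5$.

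Suppose that $Q$ fixes a vertex $x$. By Lemma \ref{lem_wc}, $\Fix(Q)$ is a clique of order divisible by $5$, i.e., a line $\ell$. In the same way each proper parabolic subgroup containing $P$ stabilizes $\ell$, so $P$ is maximal. Also $|P:P_x|\le5$. By (L2), $L_x$ contains no conjugate of $R$ opposite to $R$. Hence $R\le O_p(L_x)$ by the Baer--Suzuki theorem, and $L_x$ lies in a proper parabolic subgroup $P^*$. Now $P\cap P^*$ is parabolic and has index at most $5$ in $P$. Therefore $P^*=P$, which is impossible since $|L:P|$ is even.

So $Q$ fixes no vertex. As $25\nmid v$, some vertex stabilizer $Q_1$ has index $5$ in $Q$, and it contains $Q'=R$. Choose $P$-conjugates $Q_1,\ldots,Q_m$ of it such that each $R_i:=Q_1\cap\cdots\cap Q_i$ has index $5^i$ in $Q$ and $R_m$ is normal in $P$. By (L3), $|Q/R|\le25^m$. By \eqref{eqn_dp}, $d<10\cdot25^m$, and $d<2\cdot25^m$ if $5\nmid d$. Thus $m\ge3$ by Lemma \ref{lem_baer}. Since $R_iQ_{i+1}=Q$, the sets $\Fix(R_i)$ and $\Fix(Q_{i+1})$ are disjoint. Hence
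\[
\Fix(R_2)\subsetneq\cdots\subsetneq\Fix(R_m)\subsetneq\Gamma.
\]
Each term has at least ten vertices, contains the line through each of its edges, and admits $Q$ without fixed vertices. By Lemma \ref{lem_SK} it is strongly regular with $s=4$. So its parameter $st$ is at least $60$, as in the proof of Lemma \ref{lem_baer}.

Let $F_1\subsetneq F_2$ be consecutive terms, with parameters $t_1,t_2$. A vertex outside $F_1$ has at most one neighbor in $F_1$. Take $y\in F_2\setminus F_1$ adjacent to $z\in F_1$. The common neighbors of $y$ with the vertices of $F_1\setminus z^\perp$ are distinct and lie off the line $yz$, so $st_2>(st_1)^2$. It follows that $60^{2^{m-1}}<st<2d<20\cdot25^m$, which fails for $m\ge3$.
\end{proof}

Thus case (2) of Lemma \ref{lem_baer} holds. For an involution $g\in G$, let $K_g$ be the pointwise stabilizer of $\Fix(g)$ in $G$. By Lemma \ref{lem_semireg}, the normalizer of any nontrivial subgroup of $K_g$ stabilizes $\Fix(g)$. A \emph{dihedral pair} is a pair of nonabelian dihedral subgroups that centralize each other.

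\begin{lemma}\label{lem_pair}
Let $g\in G$ be an involution and $F:=\Fix(g)$. Then $K_g$ has no subgroup $D_8$, and $\Aut(F)$ has no dihedral pair. Consequently, $C_G(g)$ has no subgroup $S_6$, $M_{11}$ or $\SL_3(3)$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop_center}, some $x\in F$ is not a center of $F$. Take any such $x$, a Sylow $2$-subgroup $W$ of $K_g$, and a Sylow $2$-subgroup $T$ of $G_x$ containing $W$. By Lemma \ref{lem_wc}, $\Fix(T)$ is a clique on which $N_G(T)$ is transitive. Let $g_0\in Z(T)$ be an involution and $F_0:=\Fix(g_0)$. The group induced by $T$ on $F_0$ is nontrivial, so it centralizes an involution of $F_0$ and fixes its center. Conjugating $g_0$ in $N_G(T)$, we may assume that $x$ is a center of $F_0$.

In particular $F_0\ne F$. As $g_0$ centralizes $W$, it induces an involution on $F$, with center $y$ say. Then $F\cap F_0=F\cap y^\perp$, and $y\sim x$. The group $W$ is faithful on $F_0$, and each of its involutions has center $y$ there. By Lemma \ref{lem_commute} applied to $F_0$, these involutions commute. This proves the first claim. We have also shown that each vertex of $F$ is equal or adjacent to a center of $F$.

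Suppose that $\Aut(F)$ has a dihedral pair $\la u_1,u_2\ra$, $\la u_3,u_4\ra$, where the $u_i$ are involutions. If $u_1,u_2$ have distinct centers, then these are nonadjacent, and their common neighbor is the center of both $u_3$ and $u_4$. So in any case two noncommuting involutions have the same center $z$. By Lemma \ref{lem_commute}, no center is adjacent to $z$, so the orbit of $z$ under $\Aut(F)$ is a coclique. By the previous paragraph there is a second center, and its involutions move $z$. The pointwise stabilizer of $F\cap z^\perp$ in $\Aut(F)$ is semiregular on the rest of the orbit by Lemma \ref{lem_semireg}. By Lemma \ref{lem_Hering} its involutions commute, a contradiction.

Each of $S_6$, $M_{11}$, $\SL_3(3)$ contains $S_3\times S_3$, and its nontrivial normal subgroups contain $D_8$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem_spor}
The group $L$ is neither alternating nor sporadic.
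\end{lemma}
\begin{proof}
Those that are not too small are $A_n$ with $n\ge10$, $HN$, $Fi_{23}$, $Fi_{24}'$, the Baby Monster, the Monster, $Co_1$, $J_4$, $Ly$ and $Th$. The first six contain $A_{10}>2\times S_6$. We have $Co_1>S_3\times A_9>2\times S_6$ and $Ly>2\times M_{11}$, and $J_4$ has an involution centralizer $2^{11}{:}(M_{22}{:}2)$, which contains $S_6$. Lemma \ref{lem_pair} excludes all of these.

The group $Th$ contains ${}^3D_4(2)$. There an involution $g$ has centralizer $2^{1+8}_+{:}\PSL_2(8)$, where $2^8$ is the Steinberg module. As $K_g$ has no subgroup $D_8$, this centralizer induces $2^8{:}\PSL_2(8)$ on $\Fix(g)$. The module is free for a four-group $\la u_1,u_2\ra\le\PSL_2(8)$. So for $i=1,2$ it has an element $w_i$ centralized by $u_{3-i}$ but not by $u_i$. Then $\la u_1,w_1\ra$, $\la u_2,w_2\ra$ is a dihedral pair, a contradiction.
\end{proof}

Hence $L$ is of Lie type and $q$ is odd.

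\begin{lemma}\label{lem_L3}
The group $L$ is not $\PSL_3(q)$, $\PSU_3(q)$ or ${}^2G_2(q)$.
\end{lemma}
\begin{proof}
Suppose otherwise, and set $\epsilon=1,-1,-1$ respectively. We have $q>5$, or else $L$ is too small. The involutions of $L$ form one class of size $q^2(q^2+\epsilon q+1)$. Let $V\le L$ be a four-group. The centralizers of its involutions generate $L$, so $N_L(V)$ fixes a vertex $x$ by Lemmas \ref{lem_four} and \ref{lem_simple}. Since $N_L(V)$ is maximal, it equals $L_x$.

For ${}^2G_2(q)$, the group $L_x=(2^2\times D_{(q+1)/2}){:}3$ has $q+4$ involutions. By \eqref{eqn_class}, $q+4$ divides $q^2-q+1$ and hence $21$, which is false. In the other cases $L_x$ is the monomial subgroup. It has $3(q+1-\epsilon)$ involutions and index $q^3(q+\epsilon)(q^2+\epsilon q+1)/6$. By \eqref{eqn_class},
\[
\frac fd\ge\frac{|L:L_x|}{d^2}=\frac{3(q+1-\epsilon)^2(q+\epsilon)}{2q(q^2+\epsilon q+1)}>1.4,
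\]
contrary to Lemma \ref{lem_baer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The case $\lambda=0$ is covered by \cite{HS} and Higman's theorem. For $\lambda>0$ we continue with the above notation. Let $S\cong\SL_2(q)$ be a fundamental subgroup of $L$, let $g$ be its involution, and set $F:=\Fix(g)$. The group $K_g$ contains no fundamental subgroup. Otherwise two opposite parabolic subgroups, and so $L$, would stabilize $F$.

Suppose that $q\ge5$. Then $S$ centralizes a quasisimple subgroup $S^*$ of the following type.
\[
\begin{array}{c|c@{\qquad}c|c}
L&S^*&L&S^*\\\hline
\PSL_n^\pm(q),\ n\ge4&\SL_{n-2}^\pm(q)&G_2(q)&\SL_2(q)\\
\PSp_{2n}(q),\ n\ge2&\Sp_{2n-2}(q)&{}^3D_4(q)&\SL_2(q^3)\\
\POm_n^{(\pm)}(q),\ n\ge7&\SL_2(q)&F_4,\ E_6^\pm,\ E_7,\ E_8&C_3,\ A_5^\pm,\ D_6,\ E_7
\end{array}
\]
We claim that $S^*\not\le K_g$. Except for $G_2(q)$ and ${}^3D_4(q)$, $S^*$ contains a fundamental subgroup. In those two cases $C_L(g)$ is maximal in $L$ and does not contain the centralizer of a root element of $S^*$, so $S^*\le K_g$ would again make $F$ invariant under $L$. This proves the claim. Whenever $S^*$ is of type $\SL_2$, its center is $\la g\ra$. Hence $S$ and $S^*$ induce on $F$ commuting quasisimple groups, each with a noncentral involution. This gives a dihedral pair, contrary to Lemma \ref{lem_pair}.

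So $q=3$. The following groups are too small: $\PSL_n^\pm(3)$ with $n\le5$, $\PSp_4(3)$, $\PSp_6(3)$, $\Omega_7(3)$, $\POm_8^\pm(3)$ and $G_2(3)$. In the other linear and symplectic groups, and in types $F_4$, $E_6^\pm$, $E_7$, $E_8$, the involution $g$ centralizes a subgroup $\SL_3(3)$. In the other unitary groups some involution centralizes $\SU_5(3)>\Omega_5(3)$, and in the other orthogonal groups $g$ centralizes $\Omega_5(3)$. As $\Omega_5(3)>S_6$, Lemma \ref{lem_pair} excludes all of these.

Finally, let $L={}^3D_4(3)$, so that $C_L(g)=(S\circ S^*).2$ with $S^*=\SL_2(27)$. As before, neither $S$ nor $S^*$ lies in $K_g$. Let $u\ne g$ be an involution in a Cartan subgroup that normalizes both. It inverts a root subgroup $R$ of $S$, and centralizes a subgroup $D_{26}$ of $S^*/\la g\ra$. This subgroup and $R\la u\ra\cong S_3$ induce a dihedral pair on $F$. With this last contradiction, Theorem \ref{thm_main} is proved.
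\end{proof}

\end{document}
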